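\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}

\def\CE{{\mathcal E}} \def\CF{{\mathcal F}} \def\CT{{\mathcal T}}
\def\F{{\mathbb F}}   \def\ZZ{{\mathbb Z}}
\def\bC{{\mathbf C}} \def\bG{{\mathbf G}} \def\bH{{\mathbf H}}
\def\bL{{\mathbf L}} \def\bM{{\mathbf M}} \def\bS{{\mathbf S}}
\def\bT{{\mathbf T}}
\def\Aut{\mathrm{Aut}} \def\Br{\mathrm{Br}} \def\End{\mathrm{End}}
\def\GL{\mathrm{GL}} \def\HH{\mathrm{HH}} \def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}} \def\Out{\mathrm{Out}} \def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}} \def\Sp{\mathrm{Sp}} \def\diag{\mathrm{diag}}
\def\soc{\mathrm{soc}} \def\tr{\mathrm{tr}} \def\NS{\mathrm{(NS)}}

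\title[Simplicity and non-vanishing of $\HH^1(B)$]{Simplicity and non-vanishing of the
Lie algebra $\HH^1(B)$ for arbitrary blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linckelmann and Rubio y Degrassi asked which blocks $B$ of finite group algebras,
over an algebraically closed field of characteristic $p$, have a simple Lie algebra
$\HH^1(B)$. We show that these are exactly the nilpotent blocks with an elementary
abelian defect group of order at least $3$. This was known for blocks with one simple
module and for blocks with a normal defect group. The main step is to prove that the
Batalin--Vilkovisky operator is non-zero on $\HH^1(B)$ whenever $B$ has a non-trivial
defect group. In particular $\HH^1(B)\neq 0$ for all such blocks, as conjectured by
Linckelmann and proved for $p>5$ by Antrobus. We use the classification of finite
simple groups.
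\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of prime characteristic $p$, and let $B$ be a
block of a finite group algebra $kG$. If $B$ is nilpotent with an elementary abelian
defect group $P$ of order at least $3$, then $B$ is Morita equivalent to $kP$ by
\cite{Puig}, and $\HH^1(B)$ is a simple Lie algebra by \cite{Jacobson}. Linckelmann and
Rubio y Degrassi \cite{LR} asked whether the converse holds, and proved it when the
number $\ell(B)$ of isomorphism classes of simple $B$-modules is $1$. Linckelmann and
Wang \cite[Theorem 1.1]{LW} proved it when $B$ has a normal defect group, and hence when
$B$ is stably equivalent of Morita type to its Brauer correspondent. We show that no
hypothesis on $B$ is needed.

\begin{Theorem}\label{thm1}
Let $G$ be a finite group and $B$ a block of $kG$ with defect group $P$. The Lie algebra
$\HH^1(B)$ is simple if and only if $B$ is nilpotent and $P$ is elementary abelian of
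order at least $3$.
\end{Theorem}

Thus these blocks are determined, up to Morita equivalence, by their Lie algebras.

\begin{Corollary}\label{cor1}
Let $P$ be an elementary abelian $p$-group of order at least $3$. A block $B$ is Morita
equivalent to $kP$ if and only if $\HH^1(B)\cong\HH^1(kP)$ as Lie algebras.
\end{Corollary}

The proof uses the Batalin--Vilkovisky operator $\Delta:\HH^1(B)\to Z(B)$, which behaves
like the divergence of vector fields. A short argument, valid for symmetric algebras,
shows that if $\HH^1(B)$ is simple then $\ell(B)=1$ or $\Delta=0$
(Proposition \ref{simple-Prop}). Our second theorem excludes the latter case.

\begin{Theorem}\label{thm2}
Let $G$ be a finite group and $B$ a block of $kG$ with a non-trivial defect group. Then
$\Delta:\HH^1(B)\to Z(B)$ is non-zero. In particular, $\HH^1(B)\neq0$.
\end{Theorem}

The last assertion is a conjecture of Linckelmann (see \cite[Conjecture 1.1]{An}). It also
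answers a question of Todea \cite[Question 1.3]{Todea}.

\begin{Corollary}\label{cor2}
Let $G$ be a finite group of order divisible by $p$, and let $\alpha\in Z^2(G;k^\times)$.
Then $\HH^1(k_\alpha G)\neq0$.
\end{Corollary}

Fleischmann, Janiszczak and Lempken \cite{FJL} proved that $\HH^1(kG)\neq 0$ when $p$
divides $|G|$. The idea of passing to blocks by means of $\Delta$ is due to Antrobus,
Briggs and Rubio y Degrassi \cite{ABR}. They proved non-vanishing for blocks of maximal
defect when $p>5$, for alternating groups, and for groups of Lie type in defining
characteristic. Sporadic simple groups are treated in \cite{ARW}. Antrobus \cite{An} then
introduced the following condition on a saturated fusion system $\CF$ on a $p$-group $P$:
\begin{itemize}
\item[$\NS$] \emph{there is a fully $\CF$-centralised element $u\in P$ with
$u\notin\Phi(C_P(u))$.}
\end{itemize}
He showed that $\Delta\neq0$ if the fusion system of $B$ satisfies $\NS$, and that this
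is so for all non-trivial abelian defect groups, and for all non-trivial defect groups
when $p>5$. Theorem \ref{thm2} is therefore new only for $p\leq5$, whereas
Theorem \ref{thm1} is new for every prime.

The condition $\NS$ can fail for small primes, for instance for the principal $3$-block
of $Ru$ and the principal $5$-block of $Th$, and the reduction in \cite{An} needs $p>5$.
We use a different reduction, based on the fact that non-vanishing of $\Delta$ is
inherited from quotient algebras. We then show that for quasi-simple groups $\NS$ can
fail only in one situation, which can be handled directly.

\begin{Theorem}\label{thm3}
Let $K$ be a finite quasi-simple group whose centre has order prime to $p$, and let $B$
be a block of $kK$ with a non-trivial defect group $P$. Then the fusion system of $B$
satisfies $\NS$, or $p\in\{3,5\}$ and $P$ is extraspecial of order $p^3$.
\end{Theorem}

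Our proofs cover all primes and do not rely on the case $p>5$ from \cite{An}. The
classification of finite simple groups enters only through Theorem \ref{thm3}, whose
proof also uses the results on blocks of finite reductive groups stated in
Theorems \ref{quoted1} and \ref{quoted2}, and character table data quoted in
Section \ref{qs-Section}.

Section \ref{sym-Section} concerns symmetric algebras, Section \ref{block-Section}
contains the block theory we need, and Section \ref{small-Section} deals with small defect
groups. Theorem \ref{thm3} is proved in Sections \ref{Lie-Section} and \ref{qs-Section},
Theorem \ref{thm2} in Section \ref{red-Section}, and the remaining results in
Section \ref{final-Section}.

\section{Derivations on symmetric algebras}\label{sym-Section}

Let $k$ be a field, and let $A$ be a symmetric $k$-algebra with symmetrising form $\sigma$.
We identify $\HH^1(A)$ with the Lie algebra of derivations on $A$ modulo inner
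derivations. It is a $Z(A)$-module, and it acts on $Z(A)$ by derivations. If $f$ is a
derivation on $A$, then $\sigma\circ f$ vanishes on $[A,A]$, so there is a unique
$\Delta(f)\in Z(A)$ such that
$$\sigma(\Delta(f)a)=-\sigma(f(a))\qquad\text{for all }a\in A.$$
If $f$ is inner then $\Delta(f)=0$. The resulting map $\Delta:\HH^1(A)\to Z(A)$ is, up to
sign, the degree $1$ component of Tradler's operator \cite{Tradler}. The following
identities are well known.

\begin{Lemma}\label{div-Lemma}
For $f,g\in\HH^1(A)$ and $z\in Z(A)$ we have
$$\Delta(zf)=z\Delta(f)+f(z),\qquad \Delta([f,g])=f(\Delta(g))-g(\Delta(f)).$$
\end{Lemma}

\begin{proof}
The first equation follows by applying $\sigma$ to $zf(a)=f(za)-f(z)a$. Using it, we get
$$\sigma(f(g(a)))=-\sigma(\Delta(f)g(a))
=\sigma\big((\Delta(f)\Delta(g)+g(\Delta(f)))a\big).$$
Exchanging $f$ and $g$ and subtracting gives the second equation.
\end{proof}

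For any finite-dimensional algebra $A$, let $\CT(A)$ be the set of maps $\tau\circ f$,
where $f:A\to M$ is a derivation into a bimodule and $\tau:M\to k$ is a linear map with
$\tau(am)=\tau(ma)$ for all $a\in A$, $m\in M$. These maps vanish on $[A,A]$.

\begin{Lemma}\label{T-Lemma}
\begin{itemize}
\item[{\rm (i)}] If $A$ is symmetric, then $\CT(A)$ consists of the maps
$a\mapsto\sigma(za)$ with $z\in\Delta(\HH^1(A))$.
\item[{\rm (ii)}] If $\pi:A\to M_n(C)$ is a surjective algebra homomorphism and
$\CT(C)\neq0$, then $\CT(A)$ contains a non-zero map which factors through $\pi$.
\end{itemize}
\end{Lemma}

\begin{proof}
Given $M$ and $\tau$, the equation $\sigma(\theta(m)a)=\tau(ma)$ defines a bimodule
homomorphism $\theta:M\to A$ with $\sigma\circ\theta=\tau$. So in the definition of
$\CT(A)$ we may take $M=A$ and $\tau=\sigma$, whence (i). For (ii), apply $f$ entrywise to
matrices, replace $\tau$ by $\tau\circ\tr$, and compose with $\pi$.
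\end{proof}

\begin{Proposition}\label{simple-Prop}
Suppose that $k$ is algebraically closed of characteristic $p$. Let $A$ be an
indecomposable symmetric $k$-algebra such that $\HH^1(A)$ is a simple Lie algebra and
$\Delta\neq0$. Then $A$ has a unique isomorphism class of simple modules.
\end{Proposition}

\begin{proof}
Set $L=\HH^1(A)$, $Z=Z(A)$ and $J=J(Z)$, so that $Z=k\oplus J$. Let $I$ be the largest
$L$-stable ideal of $Z$ contained in $J$. Since $[f,zg]=f(z)g+z[f,g]$, the space $IL$ is a
Lie ideal of $L$. It is proper by Nakayama's lemma, so $IL=0$.

Suppose that $I=J$. Then $L$ maps $Z$ into $J$. As $L=[L,L]$, Lemma \ref{div-Lemma} gives
$\Delta(L)\subseteq J$. For $z\in J$ and $f\in L$ we have $zf=0$, hence
$f(z)=-z\Delta(f)$. Therefore
$$\Delta([f,g])=-\Delta(g)\Delta(f)+\Delta(f)\Delta(g)=0$$
for all $f,g\in L$. Thus $\Delta=0$, a contradiction.

So there are $f\in L$ and $y\in J$ such that $f(y)$ is invertible. For $z\in I$ we have
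$zf=0$, hence $zf(y)=0$, hence $z=0$. Thus $Z$ has no $L$-stable ideals other than $0$ and
$Z$. By Harper's theorem on differentiably simple algebras \cite{Harper}, we have
$Z\cong k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ for some $n$. In particular $\soc(Z)$ has
dimension $1$. It contains $Z\cap\soc(A)=([A,A]+J(A))^\perp$, whose dimension is the
number of isomorphism classes of simple $A$-modules.
\end{proof}

\section{Block theory background}\label{block-Section}

From now on $k$ is algebraically closed of characteristic $p$. We refer to \cite{Li} for
standard facts on blocks and fusion systems. Let $G$ be a finite group and $B=kGb$ a block
with defect group $P$ and fusion system $\CF$. The symmetrising form on $kG$, and on $B$,
is the coefficient of $1$. A \emph{$B$-Brauer element} is a pair $(u,e)$, where $u$ is a
$p$-element and $e$ is a block idempotent of $kC_G(u)$ with $\Br_u(b)e=e$. Up to
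conjugation $u$ is a fully centralised element of $P$, and $C_P(u)$ is a defect group of
$e$. We say that $B$ satisfies $\NS$ if $\CF$ does. This means that there is a $B$-Brauer
element $(u,e)$ such that $u$ lies outside the Frattini subgroup of a defect group of $e$.

We call $g\in G$ \emph{non-Schur} if some homomorphism from $C_G(g)$ to the additive group
of $k$ is non-zero on $g$; in \cite{ABR} these elements are called extra non-Schur. By
transfer, $g$ is non-Schur if and only if $g_p\notin\Phi(T)$, where $T$ is a Sylow
$p$-subgroup of $C_G(g)$. An element is non-Schur if it is so in an overgroup, or if its
image in a quotient group is non-Schur. We write $[g]_G$ for the class sum of $g$.

\begin{Lemma}[{cf. \cite{BKL}, \cite{ABR}}]\label{image-Lemma}
The space $\Delta(\HH^1(B))$ is spanned by the elements $b[g]_G$ with $g$ non-Schur.
\end{Lemma}

\begin{proof}
For a derivation $f$ on $kG$ write $f(x)=\sum_{g\in G}c_g(x)gx$, where $x\in G$. The
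restriction of $c_g$ to $C_G(g)$ is a homomorphism, and these restrictions give the
centraliser decomposition $\HH^1(kG)\cong\bigoplus_g\Hom(C_G(g),k)$, with $g$ running over
class representatives. The coefficient of $g$ in $\Delta(f)$ is $-c_g(g^{-1})=c_g(g)$.
Finally $\Delta(bf)=b\Delta(f)$.
\end{proof}

The next result and its corollary are essentially contained in \cite[Section 3]{An}.

\begin{Proposition}\label{local-Prop}
Let $u\in G$ be a $p$-element and $H=C_G(u)$. The following are equivalent.
\begin{itemize}
\item[{\rm (i)}] Some element of $\Delta(\HH^1(B))$ has a non-zero coefficient at a group
element with $p$-part $u$.
\item[{\rm (ii)}] There are a $B$-Brauer element $(u,e)$ and a $p'$-element $y\in H$ such
that $uy$ is non-Schur and $e[y]_H\neq0$.
\end{itemize}
\end{Proposition}

\begin{proof}
For $z=\sum_g z_gg\in Z(kG)$ set $z^{(u)}=\sum_y z_{uy}y$, with $y$ running over the
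$p'$-elements of $H$. Brauer's second main theorem, in the form \cite[(61)]{Ku91}, gives
$(bz)^{(u)}=\Br_u(b)z^{(u)}$. We have $[uy]_G^{(u)}=[y]_H$, and $[g]_G^{(u)}=0$ if $g_p$ is
not conjugate to $u$. Now apply Lemma \ref{image-Lemma}.
\end{proof}

\begin{Corollary}[{\cite{An}}]\label{NS-Cor}
If $B$ satisfies $\NS$, then $\Delta\neq0$ on $\HH^1(B)$.
\end{Corollary}

\begin{proof}
Let $(u,e)$ be a $B$-Brauer element and $T$ a defect group of $e$ with $u\notin\Phi(T)$.
The idempotent $e$ is a linear combination of class sums $[y]_H$ of $p'$-elements such
that $T$ contains a Sylow $p$-subgroup of $C_H(y)=C_G(uy)$. All these elements $uy$ are
non-Schur, and $e[y]_H\neq0$ for at least one of them because $e^2=e$.
\end{proof}

Parts (ii) and (iv) of the following lemma are also in \cite[Section 4]{An}.

\begin{Lemma}\label{NS-Lemma}
The block $B$ satisfies $\NS$ in each of the following cases.
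\begin{itemize}
\item[{\rm (i)}] $P$ contains a non-Schur element of $G$.
\item[{\rm (ii)}] $P\leq N\trianglelefteq G$, and $B$ covers a block of $kN$ satisfying
$\NS$.
\item[{\rm (iii)}] There is $N\trianglelefteq G$ such that $G/N$ is abelian and
$P\not\leq N$.
\item[{\rm (iv)}] For some central $p$-subgroup $Z$ of $G$, the image of $B$ in $k(G/Z)$
satisfies $\NS$.
\item[{\rm (v)}] $G$ is a direct product, and one of the tensor factors of $B$ satisfies
$\NS$.
\end{itemize}
\end{Lemma}

\begin{proof}
Cases (i) and (v) are clear. In case (ii), let $c$ be the covered block, and let $(u,f)$
be a $c$-Brauer element with $u$ outside the Frattini subgroup of a defect group of $f$.
As a $kN$-$kN$-bimodule $c$ is isomorphic to a direct summand of $B$, so $f\Br_u(b)\neq0$.
Hence there is a $B$-Brauer element $(u,e)$ such that $e$ covers $f$. The defect groups of
$e$ lie in $N$, so one of them is a defect group of $f$.

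In case (iii), choose $u\in P$ whose image in $PN/N$ is not in $\Phi(PN/N)$. All
$\CF$-conjugates of $u$ have the same image, so they lie outside $\Phi(P)$.

In case (iv), the image of $B$ has fusion system $\CF/Z$ on $\bar P=P/Z$. Let $\bar u$ be
fully centralised with $\bar u\notin\Phi(C_{\bar P}(\bar u))$, and let $v$ be a fully
centralised $\CF$-conjugate of a preimage of $\bar u$. By the extension axiom there is a
homomorphism $C_P(v)\to C_{\bar P}(\bar v)\to C_{\bar P}(\bar u)$ sending $v$ to $\bar u$.
Thus $v\notin\Phi(C_P(v))$.
\end{proof}

The last two lemmas of this section are needed for the reduction to quasi-simple groups.

\begin{Lemma}\label{Clifford-Lemma}
Let $N$ be a normal subgroup of $G$ with $P\not\leq N$. There is a surjective algebra
homomorphism $B\to M_n(C)$ which annihilates $J(kN)b$, where $C$ is a block, with a
non-trivial defect group, of a central $p'$-extension of a subgroup of $G/N$.
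\end{Lemma}

\begin{proof}
Let $W$ be a simple $B$-module with vertex $P$. By Clifford theory the algebra
$R=kG/J(kN)kG$ is a direct product of matrix algebras over twisted group algebras of
subgroups of $G/N$. Hence the block of $R$ to which $W$ belongs is of the form $M_n(C)$,
with $C$ a block of a central $p'$-extension of such a subgroup, and it is a quotient of
$B$. If $C$ had defect zero, then $W$ would be a direct summand of
$R\cong\Ind_N^G(kN/J(kN))$. This would force $P\leq N$.
\end{proof}

\begin{Lemma}\label{trace-Lemma}
Let $N\trianglelefteq G$, and let $\varphi:kG\to k$ be a linear map vanishing on $[kG,kG]$
and on $J(kN)kG$. If $m\in N$ is a $p$-element commuting with $h\in G$, then
$\varphi(mh)=\varphi(h)$.
\end{Lemma}

\begin{proof}
The map $\psi(a)=\varphi(ah)$ is defined on $kN/J(kN)=\prod_V\End_k(V)$, and it satisfies
$\psi(aa')=\psi(a'\cdot{}^ha)$. So it vanishes on the factors which are not $h$-stable. On
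a stable factor $h$ acts as conjugation by some $\gamma\in\GL(V)$, and $\psi$ is a scalar
multiple of $a\mapsto\tr(a\gamma)$. Since $m-1$ acts nilpotently on $V$ and commutes with
$\gamma$, we get $\psi(m-1)=0$.
\end{proof}

\section{Some calculations for small defect groups}\label{small-Section}

We keep the hypotheses on $k$, and write $o(u)$ for the order of a group element $u$.

\begin{Lemma}\label{pgroup-Lemma}
Let $T$ be a finite $p$-group and $u\in Z(T)$. If $o(u)=\exp(T)\geq p^2$ and
$|T:\langle u\rangle|\leq p^3$, then $u\notin\Phi(T)$.
\end{Lemma}

\begin{proof}
The Frattini subgroup of $T/\langle u\rangle$ is cyclic, so $\Phi(T)$ is abelian. It
suffices to show that $\Phi(T)$ is generated by elements of order less than $o(u)$. For
$p=2$ it is generated by squares. For odd $p$ it is generated by $p$-th powers and $T'$,
and we show that $T'$ has exponent dividing $p$. The group $T/\langle u\rangle$ is generated
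by one element together with elements of order $p$. So $T'$ is generated by commutators
$[x,y]$ with $y^p$ central. As $T$ has class at most $3$, we have
$[x,y,y]^p=[x,y,y^p]=1$ and
$1=[x,y^p]=[x,y]^p[x,y,y]^{p(p-1)/2}=[x,y]^p$.
\end{proof}

\begin{Lemma}\label{small-Lemma}
A saturated fusion system $\CF$ on a non-trivial $p$-group $P$ satisfies $\NS$ in each of
the following cases.
\begin{itemize}
\item[{\rm (i)}] $C_P(u)$ is abelian for some fully centralised element $u$.
\item[{\rm (ii)}] $p=2$ and $\Phi(P)$ is abelian.
\item[{\rm (iii)}] There is $u\in P$ with $o(u)=\exp(P)\geq p^2$ such that
$|C_P(v)|\leq p^3o(u)$ for all $\CF$-conjugates $v$ of $u$.
\item[{\rm (iv)}] $P$ has an abelian subgroup of index $p$, and an element which is not
$\CF$-conjugate into $Z(P)$.
\item[{\rm (v)}] $|P|$ divides $p^3$, $2^5$ or $3^4$, and $P$ is not extraspecial of order
$p^3$ and exponent $p$.
\item[{\rm (vi)}] $p=3$, $P$ is not extraspecial of order $27$, and $P$ is a subgroup of a
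group $\langle A,w\rangle$ in which $A$ is an abelian normal subgroup of index $3$ and
rank at most $2$ with $|C_A(w)|\leq3$.
\end{itemize}
\end{Lemma}

\begin{proof}
In case (i), choose such a $u$ of maximal order; then $u\neq1$. If $u\in\Phi(C_P(u))$, then
$u=v^p$ for some $v$. The centraliser of a fully centralised conjugate of $v$ embeds in
$C_P(u)$, contradicting the choice of $u$. In case (ii), $\Phi(P)$ is abelian and generated
by squares, so it contains no element of order $\exp(P)$. Case (iii) follows from
Lemma \ref{pgroup-Lemma}. Case (iv) follows from (i), since all non-central elements of $P$
have abelian centralisers.

In case (v), we may assume by (i) and (iii) that $P$ is non-abelian of exponent $p$. Then
$P\cong 3^{1+2}\times C_3$, and $Z(P)\not\leq\Phi(P)$. In case (vi), we may assume that $P$
is non-abelian. Then $P\cap A$ has index $3$ in $P$ and $|Z(P)|=3$. If $P$ had exponent
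$3$, it would have order $27$. So (iv) applies.
\end{proof}

\begin{Proposition}\label{extraspecial-Prop}
Let $p\in\{3,5\}$, and let $B$ be a block of $kG$ with an extraspecial defect group $P$ of
order $p^3$. Then $\Delta\neq0$ on $\HH^1(B)$.
\end{Proposition}

\begin{proof}
By Corollary \ref{NS-Cor} we may assume that the fusion system $\CF$ of $B$ does not satisfy
$\NS$. By Lemma \ref{small-Lemma}, $P$ has exponent $p$, and all its elements are conjugate
into $Z(P)=\langle z\rangle$. Alperin's fusion theorem implies that all $p+1$ maximal
subgroups of $P$ are $\CF$-radical. By the classification of Ruiz and Viruel
\cite[Theorem 1.1]{RV}, the subgroup $\Out_\CF(P)$ of $\GL_2(p)$ is then $D_8$ or $SD_{16}$
if $p=3$, and $4S_4$ if $p=5$. So the stabiliser $E=\Out_\CF(P)\cap\SL_2(p)$ of $z$ has
order at least $4$ if $p=3$, and at least $24$ if $p=5$. It acts freely on the non-trivial
elements of $P/\langle z\rangle$, hence with at most two orbits.

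Let $(z,e)$ be a $B$-Brauer element such that $e$ has defect group $P$, and set
$H=C_G(z)$. The image $\bar e$ of $e$ in $k(H/\langle z\rangle)$ is a block with defect
group $P/\langle z\rangle$ and inertial quotient $E$. The blocks in its non-trivial Brauer
elements are nilpotent. So Brauer's formula shows that the centre of this block has
dimension at most $\ell(\bar e)+2$. If $\ell(\bar e)=1$, then its basic algebra is local
symmetric of dimension $p^2$, with a centre of dimension at most $3$. This is impossible,
because a local symmetric algebra whose centre has dimension at most $4$ is commutative
\cite{Ku84}. Thus $\ell(e)=\ell(\bar e)>1$.

By the theory of lower defect groups \cite{Olsson}, each elementary divisor of the Cartan
matrix of $e$ is the order of a subgroup $R$ of $P$ which is a Sylow $p$-subgroup of
$C_H(y)$ for some $p'$-element $y$ with $e[y]_H\neq0$. The elementary divisor $|P|$ occurs
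only once, so we can choose $R<P$. Then $\Phi(R)=1$, so $zy$ is non-Schur, and
Proposition \ref{local-Prop} applies.
\end{proof}

\section{On groups of Lie type in non-defining characteristic}\label{Lie-Section}

In this section $q$ is a prime power not divisible by $p$, and $F$ is a Frobenius
endomorphism defining an $\F_q$-structure. We write $\GL_n^\delta$ and $\SL_n^\delta$ for
the linear groups if $\delta=1$ and the unitary groups if $\delta=-1$. We use the notation
of \cite{CE}. In particular, for a connected reductive group $\bH$, each block of $\bH^F$
lies in a series $\CE_p(\bH^F,s)$, where $s$ is a semisimple $p'$-element of $\bH^{*F}$.

\begin{Theorem}\label{quoted1}
With this notation the following hold.
\begin{itemize}
\item[{\rm (i)}] {\rm(\cite[Theorem 3.2]{BM})} Let $\bT$ be an $F$-stable maximal torus
with $s\in\bT^*$, and let $u\in\bT^F$ be a $p$-element with connected centraliser $\bC$. If
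$e$ is a block in $\CE_p(\bC^F,s)$, then $(u,e)$ is a Brauer element of a block in
$\CE_p(\bH^F,s)$.
\item[{\rm (ii)}] {\rm(\cite[Theorem 7.7, Example 7.10]{BDR})} Let $\bL$ be dual to the
smallest Levi subgroup of $\bH^*$ containing $C^\circ_{\bH^*}(s)$. Suppose that
$C_{\bH^*}(s)/C^\circ_{\bH^*}(s)$ is cyclic. There is a subgroup $N$ of $\bH^F$, containing
$\bL^F$ as a normal subgroup of $p'$-index, such that every block in $\CE_p(\bH^F,s)$ has a
defect group and a fusion system in common with a block of $N$.
\item[{\rm (iii)}] {\rm(\cite{FS})} If $p$ is odd and divides $q-\delta$, then the defect
groups of the blocks of $\GL_n^\delta(q)$ are Sylow $p$-subgroups of centralisers of
semisimple $p'$-elements, and the only unipotent block of $\SL_n^\delta(q)$ is the principal
block.
\item[{\rm (iv)}] {\rm(\cite[Theorem 21.14]{CE})} If $p=2$ and $\bH^F$ is of classical
type, then its only unipotent block is the principal block.
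\end{itemize}
\end{Theorem}

Applying (ii) to a regular embedding of $\bH$ gives the following statement, with no
hypothesis on the component group.
\begin{equation}\label{abelian}
\parbox{0.85\textwidth}{\emph{If the Weyl group of $\bL$ has order prime to $p$, then the
blocks in $\CE_p(\bH^F,s)$ have abelian defect groups.}}
\end{equation}

For the rest of this section $\bG$ is simple and simply connected, $G=\bG^F$, $Z$ is the
Sylow $p$-subgroup of $Z(G)$, and bars denote images in $\bar G=G/Z$. Centralisers of
semisimple elements of $\bG$ are connected. We count ${}^3D_4(q)$ among the exceptional
groups. The next theorem is due to Enguehard \cite{En00} for $s=1$ (see also
\cite[Theorem 5.1]{Farrell}), and to Kessar and Malle \cite[Theorem 1.2, Sections 3--6]{KM}
for $s\neq1$; for its last assertion see also \cite[Proposition 1.5]{En08}.

\begin{Theorem}\label{quoted2}
Let $\bG$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, let $p\in\{2,3\}$, and let $B$ be a block
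in $\CE_p(G,s)$ with $s$ isolated. Let $d\in\{1,2\}$ be the order of $q$ modulo $3$ if $p=3$,
and modulo $4$ if $p=2$.
\begin{itemize}
\item[{\rm (i)}] There are a $d$-split Levi subgroup $\bM$ and a defect group
$P\leq N_G(\bM)$ of $B$ containing $A=Z(\bM)^F_p$ with the following property. If
$D=P\cap\bM$, then $D/A$ is isomorphic to a Sylow $p$-subgroup of $\bM^F/A[\bM,\bM]^F$, and
$D=A$ if $p=3$.
\item[{\rm (ii)}] Let $p=2$. Call $B$ \emph{small} if $\bM=\bG$ or the root system of $\bM$
contains $E_6$. If $s=1$, then all non-principal blocks in the series are small. If
$s\neq1$, then $C^\circ_{\bG^*}(s)$ has type $2A_2$ in $F_4$, $3A_2$ in $E_6$, $A_5+A_2$ in
$E_7$, or one of $A_8$, $2A_4$, $E_6+A_2$ in $E_8$. For $E_6+A_2$ all blocks in the series
but one are small. For the other types the blocks in the series are conjugate under
$\Aut(G)$.
\end{itemize}
\end{Theorem}

We begin by constructing non-Schur elements.

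\begin{Lemma}\label{elements-Lemma}
Let $\bT$ be an $F$-stable maximal torus of $\bG$. In each of the following cases the
$p$-element $u\in\bT^F$ has a non-Schur image in $\bar G$.
\begin{itemize}
\item[{\rm (i)}] $p$ is odd and divides $q-\delta$, $\alpha$ is a long root with
$F(\alpha^\vee(t))=\alpha^\vee(t^{\delta q})$, and $u=\alpha^\vee(\zeta)$, where
$o(\zeta)=(q-\delta)_p$. We exclude the case that $\bG$ has type $A_2$ and $o(\zeta)=3$.
\item[{\rm (ii)}] $p=5$, $\bG$ has type $E_8$, $q\equiv\pm2\pmod 5$, $F$ acts on the
cocharacters of $\bT$ as $q\phi$ with $\phi^2=-1$, and
$u=\alpha^\vee(\zeta)\beta^\vee(\zeta^q)$. Here $\alpha$ is a root,
$\beta^\vee=\phi(\alpha^\vee)$, and $o(\zeta)=(q^2+1)_5$.
\item[{\rm (iii)}] $p=2$, $\bG$ has type $F_4$ or $E_n$, a subsystem $A_2$ of long roots of
$\bT$ defines a subgroup $\SL_3^\delta(q)$ which meets $\bT$ in a torus of order $q^2-1$,
and $u=\diag(\zeta,\zeta^{\delta q},\zeta^{-1-\delta q})$ in this torus, where
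$o(\zeta)=(q^2-1)_2$.
\end{itemize}
\end{Lemma}

\begin{proof}
The element $u$ lies in the torus $\bS$ generated by the coroots of a system $\Psi$ of long
roots, of type $A_1$, $2A_1$ or $A_2$ respectively. A root outside $\Psi$ pairs with each of
these coroots to $0$ or $\pm1$. So a root which is non-trivial on $\bS$ takes on $u$ the
value
\begin{itemize}
\item $\zeta^{\pm1}$ or $\zeta^{\pm2}$ in case (i);
\item $\zeta^{i+qj}$ in case (ii), where $(i,j)$ is $(\pm2,0)$, $(0,\pm2)$ or a non-zero
element of $\{0,\pm1\}^2$;
\item a diagonal entry of $u^{\pm1}$, or a quotient of two different entries, in case (iii).
\end{itemize}
None of these values is $1$. Thus $C_\bG(u)=C_\bG(\bS)$, and we call this Levi subgroup
$\bL$. Each root in $\Psi$ is orthogonal to the roots of $\bL$, so extends to a character of
$\bL$. This character is trivial on $Z$, and maps $\bL^F$ into the cyclic group of roots of
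unity of order $q-\delta$, $q^2+1$ or $q^2-1$ respectively. A suitable root in $\Psi$ sends
$u$ to $\zeta^2$, $\zeta^2$ or $\zeta^{2+\delta q}$ respectively, which generates the Sylow
$p$-subgroup of that cyclic group. It remains to show that $C_{\bar G}(\bar u)=\bL^F/Z$, that
is, that $u$ is not conjugate to $uz$ for $1\neq z\in Z$.

In case (i), $Z\neq1$ forces $\bG$ to have type $A_n$ or $E_6$. If $uz$ is conjugate to $u$,
then $uz=\beta^\vee(\zeta)$ for a root $\beta\neq\alpha$, and $o(\zeta)$ divides
$\langle\gamma,\alpha^\vee-\beta^\vee\rangle$ for every root $\gamma$. Taking
$\gamma=\alpha$ shows that $o(\zeta)=3$ and that $\alpha$, $\beta$ span a subsystem $A_2$.
There is a root $\gamma$ outside this subsystem and not orthogonal to it. Its pairings with
$\alpha^\vee$, $\beta^\vee$, $-\alpha^\vee-\beta^\vee$ are $1$, $-1$, $0$ in some order, so
$\langle\gamma,\alpha^\vee-\beta^\vee\rangle$ is prime to $3$, a contradiction.

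In case (ii) we have $Z=1$. In case (iii), $Z\neq1$ forces type $E_7$. The $56$-dimensional
module restricts to $\SL_3$ with six natural, six dual and twenty trivial composition
factors. So $u$ has the eigenvalue $1$ at least $20$ times and the eigenvalue $-1$ at most
$12$ times, while $z$ acts as $-1$.
\end{proof}

\begin{Lemma}\label{classical2-Lemma}
If $p=2$ and $G$ is of classical type, then the principal block of $\bar G$ satisfies $\NS$.
\end{Lemma}

\begin{proof}
For $G=\SL_2(q)$ the Sylow $2$-subgroups of $\bar G$ are dihedral, and
Lemma \ref{small-Lemma} (ii) applies. Let $o(\zeta)=(q^2-1)_2$. The group $\Sp_4(q)$ has an
element $u$ with the four distinct eigenvalues $\zeta^{\pm1}$, $\zeta^{\pm q}$, whose
centraliser is cyclic of order $q^2-1$. For $G=\Sp_4(q)$, the group $\langle\bar u\rangle$
therefore has index at most $2$ in a Sylow $2$-subgroup of $C_{\bar G}(\bar u)$, and
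Lemma \ref{small-Lemma} (i) applies.

In the remaining cases $\bar G$ is a quotient, by a $2$-group of scalars, of $\Sp_{2n}(q)$
with $n\geq3$, of $\SL_n^\delta(q)$ with $n\geq3$, or of an orthogonal group $\Omega$ of
dimension $n\geq7$. In the symplectic case take $u\in\Sp_4(q)$ as above. Otherwise take
$u=\diag(\zeta,\zeta^{\delta q},\eta)\in\SL_3^\delta(q)$ with $\eta=\zeta^{-1-\delta q}$. In
the orthogonal case we use $\SL_3^\delta(q)\leq\Omega_6^\delta(q)\leq\Omega$ with
$\delta\equiv q\pmod4$, so that $o(\eta)\geq4$. In all cases $\zeta$ is a simple eigenvalue
of $u$ on the natural module. The action on its eigenspace is a homomorphism from the
centraliser of $u$ to $\F_{q^2}^\times$, which sends $u$ to a non-square and scalars to
squares.

It remains to see that $u$ is not conjugate to $uz$ for a scalar $z\neq1$ of $2$-power order.
Otherwise $z$ preserves the multiset of those eigenvalues of $u$ which have order less than
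$o(\zeta)$. This multiset is $\{1^{2n-4}\}$, $\{\eta,1^{n-3}\}$ or
$\{\eta,\eta^{-1},1^{n-6}\}$ respectively. The only possibility is $\SL_4^\delta(q)$ with
$z=\eta=-1$. But then $\zeta^{\delta q}=-\zeta^{-1}$, and $-\zeta$ is not an eigenvalue of
$u$.
\end{proof}

\begin{Lemma}\label{classicalodd-Lemma}
Let $p$ be odd and $G$ of classical type. If $G=\SL_n^\varepsilon(q)$, suppose that
$p\nmid q-\varepsilon$. Then $Z=1$, and every non-trivial defect group $P$ of a block of $G$
contains a non-Schur element of $G$.
\end{Lemma}

\begin{proof}
Let $V$ be the natural module, $\F$ its field of scalars, and $I$ the full linear or isometry
group; for even $q$ we regard type $B_n$ as type $C_n$. The map $G\to I$ has a central
$2$-group as kernel, and its image is normal of $p'$-index. Let $z\in Z(P)$ have order $p$.
Then $P$ is a defect group of a block of $C_G(z)$. The group $C_I(z)$ has a direct factor
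$\Gamma=\GL_m^\delta(Q)$, acting on a summand of $[V,z]$, where $Q$ is a power of $q$ and $p$
divides $Q-\delta$. Let $X$ be the subgroup of $\Gamma$ consisting of the elements whose
determinant is a $p$-element. Since $[C_\bG(z),C_\bG(z)]$ is simply connected,
$\SL_m^\delta(Q)$ lifts isomorphically to $G$. Hence $X$ lifts isomorphically to a normal
subgroup of $C_G(z)$, with which we identify it.

Now $P\cap X$ is a defect group of a block of $X$, hence of a block of $\Gamma$. By
Theorem \ref{quoted1} (iii) it is a Sylow $p$-subgroup of a product of groups
$\GL_{m_i}^{\delta_i}(Q_i)$ with $p\mid Q_i-\delta_i$. So $P$ contains a generator $u$ of the
Sylow $p$-subgroup of a standard subgroup $\GL_1^{\delta_1}(Q_1)$. This means that $[V,u]$ is
a finite extension field $E$ of $\F$, or the sum of $E$ and its dual, with $u$ acting on $E$
as a generator $\zeta$ of the Sylow $p$-subgroup of $E^\times$. The degree $|E:\F(\zeta)|$ is
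prime to $p$, since $E^\times$ and $\F(\zeta)^\times$ have the same non-trivial Sylow
$p$-subgroup. The $\zeta$-eigenspace of $u$ has dimension $|E:\F(\zeta)|$ or twice that. So
the determinant on this eigenspace is a homomorphism $C_I(u)\to\F(\zeta)^\times$ sending $u$
to a generator of the Sylow $p$-subgroup.
\end{proof}

\begin{Lemma}\label{exceptional5-Lemma}
Let $p\geq5$ and let $G$ be of exceptional type. Then $Z=1$, and every non-abelian defect
group $P$ of a block of $G$ contains a non-Schur element of $G$.
\end{Lemma}

\begin{proof}
Let $z\in P'\cap Z(P)$ have order $p$, and set $\bC=C_\bG(z)$. Then $P$ is a defect group of
a block $c$ of $\bC^F$, say in $\CE_p(\bC^F,s)$. As $z$ is central in $[\bC,\bC]$, the group
$\bC$ has a component of type $A_{p-1}$, and $\bG$ has type $E_n$. The roots orthogonal to
this component lie in a system of type $A_4$. So either all other components have Weyl groups
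of order prime to $p$, or $p=5$ and $\bC$ has type $2A_4$ in $E_8$. Each $F$-orbit of
components of type $A_{p-1}$ gives a normal subgroup $X$ of $\bC^F$ with centre
$\langle z\rangle$. Either $X=\SL_p^\delta(q)$ with $p\mid q-\delta$, or $G=E_8(q)$ and
$X=\SU_5(q^2)$ with $q\equiv\pm2\pmod5$.

If $s$ had a non-trivial image in the dual group of each such $X$, then $P$ would be abelian
by (\ref{abelian}). So $c$ covers a unipotent block of some $X$, which is principal by
Theorem \ref{quoted1} (iii). Thus $P$ contains a Sylow $p$-subgroup of $X$. If
$X=\SL_p^\delta(q)$, then $P$ contains an element as in Lemma \ref{elements-Lemma} (i). If
$X=\SU_5(q^2)$, then $P$ is a Sylow $5$-subgroup of $G$, and
Lemma \ref{elements-Lemma} (ii) applies.
\end{proof}

\begin{Proposition}\label{Lie-Prop}
Let $B$ be a block of $kG$ with defect group $P\neq Z$, and let $\bar B$ be its image in
$k\bar G$. Then $\bar B$ satisfies $\NS$, or $p=3$, $G$ is of exceptional type, and $\bar P$
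is extraspecial of order $27$.
\end{Proposition}

\begin{proof}
We argue by induction on $\dim\bG$. By Lemma \ref{small-Lemma} (i) we may assume that $\bar P$
is non-abelian. Let $G$ be $G_2(q)$ or ${}^3D_4(q)$. Its Sylow $2$-subgroups are extensions
of an abelian group by a Klein four group, and its Sylow $3$-subgroups have the form
$\langle A,w\rangle$ in Lemma \ref{small-Lemma} (vi) (cf. \cite[Section 4.10]{GLS}). So
Lemma \ref{small-Lemma} (ii) and (vi) settle these groups for $p\leq3$. In view of
Lemmas \ref{classicalodd-Lemma} and \ref{exceptional5-Lemma}, there remain the following
cases:
\begin{itemize}
\item $G=\SL_n^\varepsilon(q)$, and $p$ divides $q-\varepsilon$;
\item $G$ is of classical type, and $p=2$;
\item $\bG$ has type $F_4$ or $E_n$, and $p\leq3$.
\end{itemize}
Let $B$ lie in $\CE_p(G,s)$. The component group of $C_{\bG^*}(s)$ is a $p'$-group
isomorphic to a subgroup of the fundamental group of $\bG^*$, so in all these cases it is
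cyclic.

\medskip
\emph{Step 1: $s$ is not isolated.} The Levi subgroup $\bL$ in Theorem \ref{quoted1} (ii) is
then proper. By that theorem and Lemma \ref{NS-Lemma} (ii), it suffices to consider the image
in $k(\bL^F/Z)$ of a block $c$ of $\bL^F$ with defect group $P$. Write
$X=[\bL,\bL]^F=X_1\times\dots\times X_n$, where each $X_i$ is the group of fixed points of a
simple simply connected group of smaller dimension than $\bG$. If $P\not\leq XZ$, then
Lemma \ref{NS-Lemma} (iii) applies. Otherwise $P=P_1\cdots P_nZ$, where $P_i=P\cap X_i$ is a
defect group of a block $c_i$ of $X_i$ covered by $c$.

If the image of some $c_i$ in $k(X_i/Z(X_i)_p)$ satisfies $\NS$, then we are done by
Lemma \ref{NS-Lemma} (v), (iv) and (ii), since $\prod_iX_i/Z(X_i)_p$ is a quotient of $XZ/Z$
by a central $p$-subgroup. Suppose that this is not the case. Some $P_i$ is not central in
$X_i$, because $\bar P$ is non-abelian. By induction $p=3$, and for each such $i$ the group
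$X_i$ is of exceptional type and $|P_i:Z(X_i)_3|=27$. So $\bG$ has type $E_n$, and $[\bL,\bL]$
has one of the types $D_4$, $D_4+A_1$, $D_4+A_2$, $E_6$, $E_6+A_1$, $E_7$. Thus there is only
one such $i$, and $|Z(X)_3|\leq3$. Hence $|\bar P|\leq3^4$, and Lemma \ref{small-Lemma} (v)
applies.

\medskip
\emph{Step 2: $s$ is isolated and $G$ is classical.} In type $A$ the only isolated element is
$1$, and in the other classical types isolated elements are $2$-elements. So $s=1$, and $B$ is
the principal block by Theorem \ref{quoted1} (iii) and (iv). For $p=2$ apply
Lemma \ref{classical2-Lemma}. For odd $p$ apply Lemma \ref{elements-Lemma} (i); in the case
excluded there, $\bar P$ would have order $9$.

\medskip
\emph{Step 3: $s$ is isolated, $G$ is exceptional, and $p=3$.} We use the notation of
Theorem \ref{quoted2}, and let $q\equiv\delta\pmod3$. Let $\bS$ be the Sylow $d$-torus of
$Z^\circ(\bM)$, and $m$ its rank. Then $\bM=C_\bG(\bS)$, and $F$ acts on $\bS$ by
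$t\mapsto t^{\delta q}$. Choose a Sylow $d$-torus $\bS_0$ of $\bG$ containing $\bS$. The
restrictions of the roots of $\bG$ to $\bS_0$ form a root system of type $F_4$ or $E_n$, whose
long roots come from long roots of $\bG$ with coroots in $\bS_0$. The cocharacters of $\bS$
span the fixed space of a parabolic subgroup of corank $m$ of the corresponding Weyl group.

The roots orthogonal to a long root in $F_4$, $E_6$, $E_7$, $E_8$ form a system of type $C_3$,
$A_5$, $D_6$, $E_7$ respectively, and every parabolic subsystem of corank at least $3$ is
conjugate into this system. Indeed, the parabolic subsystems of corank $3$ are
\begin{align*}
F_4:&\quad A_1,\ \tilde A_1;\\
E_6:&\quad A_3,\ A_2+A_1,\ 3A_1;\\
E_7:&\quad D_4,\ A_4,\ A_3+A_1\ (\text{two classes}),\ 2A_2,\ A_2+2A_1,\ 4A_1;\\
E_8:&\quad D_5,\ A_5,\ D_4+A_1,\ A_4+A_1,\ A_3+A_2,\ A_3+2A_1,\ 2A_2+A_1,\ A_2+3A_1.
\end{align*}
So if $m\geq3$, then $\bS$ contains the image of $\alpha^\vee$ for a long root $\alpha$, and
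$P$ contains an element as in Lemma \ref{elements-Lemma} (i).

Let $m\leq2$. The group $P/A$ is non-trivial and acts faithfully on the cocharacter lattice of
$\bS$. So $|P:A|=3$, and this lattice is isomorphic to $\ZZ[\omega]$, with a generator $w$ of
$P/A$ acting as a primitive cube root of unity $\omega$. On the maximal torus $C_\bG(\bS_0)$,
the map $F$ acts as $\delta q$ times an automorphism of order at most $2$. Since also
$Z(\bM)=Z^\circ(\bM)Z(\bG)$, we get $A=\bS^F_3Z$. Thus $\bar A$ is a quotient of the module
$\ZZ[\omega]/(q-\delta)_3$. Hence $|C_{\bar A}(w)|\leq3$, and Lemma \ref{small-Lemma} (vi)
applies.

\medskip
\emph{Step 4: $s$ is isolated, $G$ is exceptional, and $p=2$.} Suppose that $B$ is small. Then
$|D:A|\leq2$, so $D$ is abelian. The group $P/D$ embeds in $N_\bG(\bM)/\bM$, which is a
subgroup of a dihedral group of order $12$. Hence $\Phi(P)\leq D$ is abelian, and
Lemma \ref{small-Lemma} (ii) applies. If $B$ is principal, then
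Lemma \ref{elements-Lemma} (iii) applies. So we may assume that $s\neq1$ and that $B$ is not
small.

Suppose that $C^\circ_{\bG^*}(s)$ has type $A_5+A_2$ or $E_6+A_2$. Choose an $F$-stable maximal
torus $\bT^*$ of this group which gives a torus of order $q^2-1$ in the component $A_2$. The
dual torus $\bT$ contains an element $u$ as in Lemma \ref{elements-Lemma} (iii). By
Theorem \ref{quoted1} (i), any block $e$ in $\CE_2(C_G(u),s)$ gives a Brauer element $(u,e)$
of a block $B'$ in $\CE_2(G,s)$, and $\bar B'$ satisfies $\NS$. For $A_5+A_2$, the blocks $B$
and $B'$ are conjugate under $\Aut(G)$. For $E_6+A_2$, the element $s$ is central in the dual
of $C_\bG(u)$, so we can choose $e$ to contain a linear character. A defect group of $B'$ then
contains a Sylow $2$-subgroup of $E_6(q)$ or ${}^2E_6(q)$, and so has a non-abelian Frattini
subgroup. Therefore $B'$ is not small, and $B'=B$.

In the remaining cases $Z=1$, and all components of $C^\circ_{\bG^*}(s)$ have type $A_{n-1}$
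with $n\in\{3,5,9\}$. For such $n$ and odd $Q$, the group $\SL_n^\delta(Q)$ has a cyclic
maximal torus of order $Q^{n-1}-1$, and a generator of its Sylow $2$-subgroup has $n$ distinct
eigenvalues. Choose $\bT^*\leq C^\circ_{\bG^*}(s)$ of this type in each $F$-orbit of
components. Let $\Psi$ be the set of roots of $\bT$ dual to the roots of $C^\circ_{\bG^*}(s)$.
The coroots of $\Psi$ define an $F$-equivariant homomorphism to $\bT$ from a maximal torus of
the simply connected group with root system $\Psi$. The image of the product of the above
generators is a $2$-element $u\in\bT^F$ with $\alpha(u)\neq1$ for all $\alpha\in\Psi$. So the
connected centraliser of $s$ in the dual of $C_\bG(u)$ is $\bT^*$. By (\ref{abelian}), the
blocks in $\CE_2(C_G(u),s)$ have abelian defect groups. By Theorem \ref{quoted1} (i) and
Lemma \ref{small-Lemma} (i), some block in $\CE_2(G,s)$ satisfies $\NS$. This block is
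conjugate to $B$ under $\Aut(G)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{qs-Section}

Let $K$, $B$ and $P$ be as in Theorem \ref{thm3}, and set $S=K/Z(K)$. We may assume that $P$
is non-abelian. By the classification, $K$ is a central quotient of the fixed point group of a
Steinberg endomorphism of a simple simply connected group, or else $S$ is alternating,
sporadic, the Tits group, or a group of Lie type with an exceptional Schur multiplier. The
elements used below for defining characteristic and for alternating groups are of the kind
used in \cite{FJL} and \cite{ABR}.

\medskip
\emph{Non-defining characteristic.} Inflation along a central $p'$-subgroup preserves defect
groups and fusion systems. So Proposition \ref{Lie-Prop} applies, unless $K$ is a Suzuki or
Ree group. The Sylow $p$-subgroups of these groups are abelian, except for ${}^2F_4(q)$ with
$p=3$. In that case they are Sylow $3$-subgroups of $\SU_3(q)$, and
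Lemma \ref{small-Lemma} (vi) applies.

\medskip
\emph{Defining characteristic.} By \cite{Humphreys}, $P$ is a Sylow $p$-subgroup, so it
contains a regular unipotent element $u$. As $u$ lies in a unique Borel subgroup, $C_K(u)$
normalises $P$, and so $C_P(u)$ is a Sylow $p$-subgroup of $C_K(u)$. The quotient of the
unipotent radical of this Borel subgroup by the product of its non-simple root subgroups is
elementary abelian, and $u$ has a non-trivial image in it. Thus $u\notin\Phi(P)$, and $u$ is
non-Schur.

\medskip
\emph{Alternating groups.} Let $S=A_n$. Suppose that $p$ is odd, and let $z\in Z(P)$ have
order $p$. The cycles of the image of $z$ generate a normal $p$-subgroup of its centraliser.
Since $P$ is a defect group of a block of $C_K(z)$, it contains a lift of a $p$-cycle, and a
$p$-cycle generates a direct factor of its centraliser in $S_n$. Suppose that $p=2$. If
$Z(K)\neq1$, then $n\leq7$ and $|P|\leq8$, so Lemma \ref{small-Lemma} (v) applies. If
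$K=A_n$, then $P$ is a Sylow $2$-subgroup of $A_{2w}$ for some $w\geq3$, by
\cite[6.2.45]{JK}. So $P$ contains a conjugate of $(1\,2\,3\,4)(5\,6)$. This element is
non-Schur, its centraliser in $S_n$ being $C_4\times C_2\times S_{n-6}$.

\medskip
\emph{The remaining groups, with $P$ not a Sylow subgroup.} The defects of the blocks of these
finitely many groups are known from their character tables \cite{Atlas}; see \cite{Landrock},
\cite[Section 5.7]{Macgregor} and \cite[Section 8]{KM} for the blocks in question. We quote
only the following consequence. If $P$ is non-abelian and not a Sylow subgroup, then $|P|$
divides $2^5$ or $3^4$, or else $K=Ly$ and $P$ is a Sylow $2$-subgroup of $2.A_8$. In the
first case Lemma \ref{small-Lemma} (v) applies. In the second case $P$ has order $2^7$,
exponent $8$ and a centre of order $2$, so Lemma \ref{small-Lemma} (iii) applies.

\medskip
\emph{The remaining groups, with $P$ a Sylow subgroup.} Suppose that $S$ is of Lie type and
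not the Tits group. Then the theorem has been proved above for the principal block of $S$. If
that block satisfies $\NS$, then $S$ has a non-Schur $p$-element, and
Lemma \ref{NS-Lemma} (i) applies to $B$.

So let $S$ be sporadic or the Tits group. By Lemma \ref{small-Lemma} (v) we may assume that
$|P|>3^4$ if $p=3$, and that $|P|>5^3$ if $p=5$. All remaining pairs $(S,p)$ occur in one of
the following two lists, which are taken from \cite{Atlas}. In the first list, $S$ has an
element $u$ of order $\exp(P)$ with $|C_S(u)|_p\leq p^3o(u)$, so
Lemma \ref{small-Lemma} (iii) applies.
\begin{center}
\begin{tabular}{r|l}
$o(u)$ & $S$\\ \hline
$8$ & $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_2$, $J_3$, $HS$, $McL$, $Suz$,\\
    & $He$, $Co_3$, $HN$, $Ly$, $Th$\\
$16$ & $J_4$, $Ru$, $O'N$, $Co_1$, $Co_2$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, ${}^2F_4(2)'$\\
$32$ & $\mathbb B$, $\mathbb M$\\
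$9$ & $J_3$, $McL$, $Suz$, $Co_2$, $Co_3$, $Fi_{22}$, $HN$, $Ly$\\
$27$ & $Fi_{23}$, $Fi_{24}'$, $Th$, $\mathbb B$, $\mathbb M$\\
$25$ & $HN$, $Ly$, $\mathbb B$, $\mathbb M$
\end{tabular}
\end{center}
In the second list, an element of order $p$ generates a direct factor of its centraliser, so
Lemma \ref{NS-Lemma} (i) applies. The centralisers are $3\times A_9$ and $5\times J_2$ in
$Co_1$; $7\times L_3(2)$ in $He$; $7\times7$ in $O'N$; $7\times A_7$ in $Fi_{24}'$;
$11\times D_{22}$ in $J_4$; and $7\times He$ and $13\times L_3(3)$ in $\mathbb M$. This
completes the proof of Theorem \ref{thm3}. \qed

\section{Proof of Theorem \ref{thm2}}\label{red-Section}

For a finite group $G$ set $Z_G=O_{p'}(Z(G))$. Suppose that Theorem \ref{thm2} is false, and
choose a counterexample $(G,B)$ with $|G:Z_G|$ minimal. Let $P\neq1$ be a defect group of $B$.
By Corollary \ref{NS-Cor}, $B$ does not satisfy $\NS$; in particular $P$ is non-abelian. Let
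$N/Z_G$ be a minimal normal subgroup of $G/Z_G$.

\medskip
\emph{Step 1: $P\leq N$.} Otherwise Lemma \ref{Clifford-Lemma} gives a surjection
$B\to M_n(C)$, where $C$ is a block with a non-trivial defect group of a group $H$ satisfying
$|H:Z_H|\leq|G:N|<|G:Z_G|$. By minimality $\Delta\neq0$ on $\HH^1(C)$. By Lemma \ref{T-Lemma}
the same is true for $B$, a contradiction.

Since $P$ is non-abelian, so is $N/Z_G$. Hence $N=Z_GK_1\cdots K_t$ is a central product of
$Z_G$ and quasi-simple groups $K_i$ with $Z(K_i)\leq Z_G$, and $G$ permutes the $K_i$. As $P$
is a defect group of a block of $N$, we have $P=P_1\times\dots\times P_t$ with
$P_i=P\cap K_i$. We may assume that $P_1\neq1$.

\medskip
\emph{Step 2: $t=1$.} Suppose that $t>1$. Set $G_1=N_G(K_1)$ and $M=Z_GK_2\cdots K_t$, so that
$M\trianglelefteq G_1$. The centraliser in $G$ of a non-trivial $p$-element of $K_1$ lies in
$G_1$. In particular $PC_G(P)\leq G_1$, so there is a block $B_1$ of $kG_1$ with defect group
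$P$ which induces to $B$. We have $P\not\leq M$. Applying the argument of Step 1 to $B_1$ and
$M$ gives a non-zero map $\varphi\in\CT(B_1)$ which, regarded as a map on $kG_1$, vanishes on
$J(kM)kG_1$. By Lemma \ref{T-Lemma} (i) there is $z\in\Delta(\HH^1(B_1))$ such that
$\varphi(g)$ is the coefficient of $g^{-1}$ in $z$ for all $g\in G_1$.

Choose $g$ with $\varphi(g)\neq0$. Since $z\in Z(B_1)$, the element $g_p$ is conjugate into
$P$. So $g_p=um$ for unique $p$-elements $u\in K_1$ and $m\in K_2\cdots K_t$. By uniqueness,
$y=g_{p'}$ commutes with $u$ and with $m$. Lemma \ref{trace-Lemma} gives
$\varphi(uy)=\varphi(g)\neq0$. The element $z$ is a linear combination of class sums of
non-Schur elements, by Lemma \ref{image-Lemma} applied to all blocks of $kG_1$. So $uy$ is
non-Schur in $G_1$. This forces $u\neq1$, whence $C_G(u)\leq G_1$.

Thus condition (i) of Proposition \ref{local-Prop} holds for $B_1$ and $u^{-1}$, and hence so
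does condition (ii). Since $C_G(u)=C_{G_1}(u)$ and block induction is transitive, condition
(ii) holds for $B$ and $u^{-1}$ as well. So $\Delta\neq0$ on $\HH^1(B)$, a contradiction.

\medskip
\emph{Step 3: conclusion.} Now $K_1$ is normal in $G$, and $B$ covers a block of $kK_1$ with
defect group $P$. By Lemma \ref{NS-Lemma} (ii) this block does not satisfy $\NS$. By
Theorem \ref{thm3} we have $p\in\{3,5\}$, and $P$ is extraspecial of order $p^3$.
Proposition \ref{extraspecial-Prop}, applied to $B$, gives the final contradiction. \qed

\section{Proof of Theorem \ref{thm1} and the Corollaries}\label{final-Section}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $\HH^1(B)$ is simple. Then $B$ is not a matrix algebra, so $P\neq1$. By
Theorem \ref{thm2} we have $\Delta\neq0$, and Proposition \ref{simple-Prop} gives $\ell(B)=1$.
By \cite[Theorem 1.1]{LR}, a block with $\ell(B)=1$ and simple $\HH^1(B)$ is nilpotent with an
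elementary abelian defect group of order at least $3$. The converse follows from \cite{Puig}
and \cite{Jacobson}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The Lie algebra $\HH^1(B)$ is a Morita invariant. Conversely, suppose that
$\HH^1(B)\cong\HH^1(kP)$. By Theorem \ref{thm1} and \cite{Puig}, $B$ is Morita equivalent to
$kQ$ for an elementary abelian $p$-group $Q$. If $|Q|=p^n$, then $\HH^1(kQ)$ has dimension
$np^n$. Hence $Q\cong P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The algebra $k_\alpha G$ is a direct product of blocks of a central $p'$-extension of $G$. Let
$Q$ be a Sylow $p$-subgroup of $G$, so that $k_\alpha Q\cong kQ$. The module induced from the
trivial $kQ$-module is not projective, as its restriction to $Q$ has a trivial summand. So one
of these blocks has a non-trivial defect group, and Theorem \ref{thm2} applies.
\end{proof}

\begin{Remark}
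For a block satisfying $\NS$, the proof of Theorem \ref{thm1} needs only
Proposition \ref{simple-Prop}, Corollary \ref{NS-Cor} and \cite{LR}, so it does not depend on
the classification. This includes all blocks with a non-trivial defect group $P$ which is
abelian or normal in $G$, since the fusion system then preserves $P\setminus\Phi(P)$. In
particular we obtain a short proof of \cite[Theorem 1.1]{LW}.
\end{Remark}

\end{document}
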